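# A sharp threshold for the quantization of edge-triangle exponential random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin, Rinaldo and Fadnavis showed that, in iterated limits, the repulsive edge-triangle model is close to a Turán graph with a fixed number of classes. We let the size $n$ and the parameters diverge together, at arbitrary rates, and allow any number $\kappa=o(n)$ of classes. The Turán structure appears, at every vertex, when $|\beta_1+3\beta_2|$ passes $(1+\sqrt{3/2})\log\kappa$, and this constant is sharp. The number of classes is concentrated on two values if $\kappa=o(n^{2/3})$, and this range is sharp too. Along each critical direction we determine which Turán graph is selected. The selection switches at an explicit value of $|\beta_2|$ of order $\log n$.

## 1. Introduction

Exponential random graph models describe a large network through a few subgraph counts. A basic example with dependent edges is the edge-triangle model. It gives a graph $G$ on $n$ labeled vertices, with $E(G)$ edges and $T(G)$ triangles, the probability

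$$\mathbb P_{n,\beta}(G)\propto \exp\big(n^2\langle\beta,t(G)\rangle\big),\qquad t(G)=\Big(\frac{2E(G)}{n^2},\frac{6T(G)}{n^3}\Big),\tag{1.1}$$

where $\beta=(\beta_1,\beta_2)$. We ask what a typical graph looks like when edges are strongly rewarded and triangles strongly penalized.

Building on Chatterjee and Diaconis [1], Yin, Rinaldo and Fadnavis [12] found that the answer is quantized. As $\beta$ diverges along a line, the graph approaches a Turán graph, whose number of classes jumps at certain critical slopes. Their main theorem sends $n$ to infinity first and leaves two candidates in each critical direction. They also treat the opposite order of limits, but give no relation between $n$ and $\beta$ under which either description is valid.

Mavi and Yin [8] later gave perturbative evidence that the candidate with fewer classes wins when $n\to\infty$ first. DeMuse [2] extended the classification to powers of the triangle density. Radin and Sadun [9] determined the optimal graphons under near-extremal hard constraints. These results concern graphons, so they do not cover parameters that grow with $n$.

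We make four contributions.

* We remove the order of limits and the restriction to lines, and find the sharp threshold for Turán structure with any number $o(n)$ of classes. The conclusion holds vertex by vertex, not only in cut distance.
* We determine how far the number of classes stays quantized.
* We resolve the critical directions, which in particular proves the prediction of [8].
* We show that the natural exact form of quantization at finite $\beta$ is false.

Our proofs work with the complement of $G$ and use the fact that edges lying in many triangles carry little entropy. This idea appears in the work of van der Hoorn, Lippner and Mossel [5] on regular graphs. It is also used by Liu, Liu and Lu [7] for sparse edge–two-star–triangle models, and the complement of (1.1) has that form. The main theorems of [7] concern a negative edge parameter, whereas ours is positive. However, their Lemma 3.2 bounds the free energy, for power-law coefficients, by the larger of two expressions, and these coincide exactly at our threshold. Our decomposition into near-cliques is a variant of Reed's [11].

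Section 2 gives background and Section 3 states the main results. Section 4 discusses finite $\beta$. The proofs are collected in Section 5.

## 2. Background

### 2.1. Graph limits

For a graphon $f$, let $t(f)=(t(K_2,f),t(K_3,f))$. Put $S(u)=-u\log u-(1-u)\log(1-u)$, and let $\tilde F^*(\beta)$ be the set of maximizers of

$$F_\beta(f)=2\langle\beta,t(f)\rangle+\iint S(f).\tag{2.1}$$

For fixed $\beta$, the cut distance from $G$ to $\tilde F^*(\beta)$ tends to zero in probability as $n\to\infty$ [1, Theorem 3.2].

Write $T(n,q)$ and $f^{K_q}$ for the Turán graph and the Turán graphon with $q$ classes. By Razborov's theorem [10], the lower boundary of the set of all $t(f)$ consists of the segment from $(0,0)$ to $(1/2,0)$, strictly concave arcs from $t(f^{K_q})$ to $t(f^{K_{q+1}})$ for $q\ge2$, and the point $(1,1)$.

Let $a_k=-k(3k+5)/((k+1)(k+2))$. Theorem 3.3 of [12] concerns $\beta_1=a\beta_2+b$ with fixed $a<0$ and $b$, as $\beta_2\to-\infty$. The maximizers approach $f^{K_{k+2}}$ if $a_k>a>a_{k+1}$. If $a=a_k$, they approach $f^{K_{k+2}}$ for $b>0$, $f^{K_{k+1}}$ for $b<0$, and the set $\{f^{K_{k+1}},f^{K_{k+2}}\}$ for $b=0$.

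### 2.2. The edge-triangle model and its complement

Assume $\beta_2<0$ and $-3<\beta_1/\beta_2<0$, and set

$$\kappa=\frac4{3+\beta_1/\beta_2},\qquad s=\frac n\kappa,\qquad \lambda=-\frac{\beta_1+3\beta_2}2,\qquad \theta=\frac\lambda s=\frac{2|\beta_2|}n .$$

Let $\Gamma$ be the complement of $G$. Let $N[v]$ be the closed neighborhood of $v$ in $\Gamma$, and put $d(v)=|N[v]|=n-\deg_G v$. A *cherry* is an induced three-vertex path of $\Gamma$. Define

$$\mathcal H(\Gamma)=\sum_v(d(v)-s)^2+\#\{\text{cherries}\}.$$

Cherries are the triples spanning exactly one edge of $G$. As in Goodman [4], there are $nE(G)-\sum_v(\deg_Gv)^2+3T(G)$ of them. Hence, for any real $s$,

$$\mathcal H(\Gamma)=3T(G)+(4s-3n)E(G)+n(n-s)^2.\tag{2.2}$$

It follows that $\mathbb P_{n,\beta}(G)\propto e^{-\theta\mathcal H(\Gamma)}$. Thus $\kappa$ is the preferred number of classes and $s$ is their preferred size.

Given a partition of the vertices, a *defect* is an edge of $G$ inside a class or a non-edge of $G$ between two classes.

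**Definition 2.1.** $G$ is *$(q,\eta)$-Turán* if it has a partition into $q$ classes, with sizes within $\eta n/q$ of $n/q$, such that every vertex lies in at most $\eta n/q$ defects.

For $\eta\le1/10$ the graph determines the partition, since $u$ and $v$ share a class exactly when $|N[u]\cap N[v]|>d(u)/2$. We put $Q=q$ if $G$ is $(q,1/10)$-Turán, and $Q=\infty$ if there is no such $q$.

## 3. Finite $n$ analysis

From now on $n\to\infty$ along any sequence of integers, and $\beta=\beta(n)$. "Whp" means with probability tending to one. Put

$$\tau=\frac{2+\sqrt6}4=1.112\ldots$$

### 3.1. Asymptotic quantization along general sequences

**Theorem 3.1.** *Suppose $\liminf\kappa>4/3$ and $\kappa=o(n)$.*

1. *If*
$$\lambda\to\infty\quad\text{and}\quad\liminf\frac{\lambda}{\log\kappa}>\tau,\tag{3.1}$$
*then for every $\eta>0$, whp $G$ is $(Q,\eta)$-Turán. If also $\kappa\to\infty$, then $Q/\kappa\to1$ in probability.*
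2. *If $\kappa\to\infty$ and $\limsup\lambda/\log\kappa<\tau$, then for some $c>0$, whp $G$ differs from every complete multipartite graph in at least $cn^2/\kappa$ pairs.*

Here $n^2/\kappa$ is the order of the number of non-edges of the relevant Turán graph. The condition $\liminf\kappa>4/3$ corresponds to the hypothesis $a<0$ of [12]. For bounded $\kappa$, (3.1) only asks that $\beta_2\to-\infty$, however slowly or quickly.

### 3.2. The number of classes

**Theorem 3.2.** *Assume the hypotheses of Theorem 3.1(1).*

1. *If $\kappa=o(n^{1/2})$, then whp $|1/Q-1/\kappa|\le\min_{q\in\mathbb N}|1/q-1/\kappa|+o(\kappa^{-2})$.*
2. *If $\kappa=o(n^{2/3})$, there is $q=q(n)$ such that whp $Q\in\{q,q+1\}$.*
3. *For each $c>0$ there is a sequence satisfying these hypotheses, with $\kappa\sim cn^{2/3}$, for which the probability that $Q$ lies in any given two-element set is bounded away from one.*

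### 3.3. Asymptotics along critical directions

The slope $a_{q-1}$ is the one for which $1/\kappa$ is midway between $1/q$ and $1/(q+1)$.

**Theorem 3.3.** *Fix $q\ge2$, and suppose $\beta_2\to-\infty$ and $\beta_1/\beta_2\to a_{q-1}$. Let $\eta_n\to0$ slowly enough, and let $P_j$ be the probability that $G$ is $(j,\eta_n)$-Turán. Then $P_q+P_{q+1}\to1$, and*

$$\begin{aligned}\log\frac{P_{q+1}}{P_q}={}&n^2\big\langle\beta,\,t(T(n,q+1))-t(T(n,q))\big\rangle+n\log\frac{q+1}q\\&-(1+o(1))\frac{n^2}{2q}\exp\Big(2\beta_1+\frac{6(q-1)}q\beta_2\Big)+O(\log n).\end{aligned}\tag{3.2}$$

The three main terms come from the energy, the number of partitions, and the defects. The third is the correction computed perturbatively in [8].

**Corollary 3.4.** *Let $\beta_1=a_{q-1}\beta_2$ and $B=-\beta_2\to\infty$. Fix $\varepsilon>0$ and put*

$$B_n=\frac{q(q+1)}{2(q-1)}\log\frac{n}{2q\log(1+1/q)}.$$

*Then whp:*

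* *$Q=q$ if $B\le B_n-\varepsilon$;*
* *$Q=q+1$ if $B\ge B_n+\varepsilon$ and either $B=o(n)$ or $q(q+1)\mid n$;*
* *$Q=q$ if $B/n\to\infty$, $q\mid n$ and $(q+1)\nmid n$.*

For example, on the line $\beta_1=-\frac43\beta_2$ the graph changes from bipartite to tripartite structure at $|\beta_2|=3\log\big(n/(4\log\frac32)\big)$. Theorem 4.3 of [12] describes the far end of the second regime. The first regime removes the ambiguity in the main theorem of [12].

**Corollary 3.5.** *If $\beta_1=a_{q-1}\beta_2$ and $\beta_2\to-\infty$, then all elements of $\tilde F^*(\beta)$ converge to $f^{K_q}$ in cut distance.*

## 4. Further discussions

Call a graphon *balanced* if it has $q\ge1$ blocks of equal size, with one value on the diagonal blocks and one value elsewhere. The strongest form of quantization one might hope for is that the maximizers are balanced for every $\beta_2<0$. This is false.

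**Proposition 4.1.** *For $\beta=(23/4,-4)$, no maximizer of (2.1) is balanced.*

Unequal blocks were previously observed in simulations of the model with hard constraints [6]. We do not determine the full phase diagram for bounded $\beta$. We also leave open the window $\lambda\sim\tau\log\kappa$ and the case of bounded class size.

## 5. Proofs

By passing to subsequences, we may assume that either $\kappa\to\infty$ or $\kappa\to\kappa_0\in(4/3,\infty)$. The letter $c$ denotes positive constants that may change from line to line.

Let $\rho(u,v)=|N[u]\triangle N[v]|$. This is a pseudometric, and for an edge $uv$ of $\Gamma$ it counts the cherries containing $uv$. For a vertex $v$ and a vertex set $J$, put

$$h(v)=(d(v)-s)^2+\sum_{u\in N[v]}\rho(u,v),\qquad \mathcal H_J=\sum_{w\in J}(d(w)-s)^2+\#\{\text{cherries meeting }J\}.$$

Then $\sum_{w\in J}h(w)\le4\mathcal H_J$.

### Decomposition and counting

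**Lemma 5.1.** *Let $s>0$ and $0<\eta\le1/100$. The vertices of any graph $\Gamma$ can be partitioned into sets $C_1,\dots,C_q$ and $J$ so that:*

(a) *$\big||C_i|-s\big|\le\eta s$, and $|N[u]\triangle C_i|\le2\eta s$ for $u\in C_i$;*

(b) *$\mathcal H_J\ge\eta^4s^2|J|/4$;*

(c) *$\mathcal H(\Gamma)-\mathcal H(\Gamma-J)\ge(1-48\eta)\mathcal H_J$.*

*Proof.* Call $v$ *good* if $h(v)\le\eta^4s^2$. In that case $|d(v)-s|\le\eta^2s$, and we put $C(v)=\{u:\rho(u,v)\le\eta s\}$.

By Markov's inequality, $|N[v]\setminus C(v)|\le\eta^3s$. Each $u\in C(v)\setminus N[v]$ has at least $s/2$ neighbors in $N[v]$, and so contributes at least $s/2$ to $h(v)$. There are therefore at most $2\eta^4s$ such $u$. Hence

$$|C(v)\triangle N[v]|\le2\eta^3s,\qquad\sum_{u\in C(v)}\rho(u,v)\le2\eta^4s^2,\tag{5.1}$$

and $C(v)$ satisfies (a).

Suppose $v,v'$ are good and $C(v)$ meets $C(v')$. Then $\rho(v,v')\le2\eta s$, so $|N[v]\cap N[v']|\ge s/2$. Averaging the triangle inequality over this intersection gives $\rho(v,v')\le4\eta^4s$, so $v'\in C(v)$. Thus a maximal disjoint family of sets $C(v)$ covers every good vertex. Take these sets as the $C_i$, and let $J$ be the rest. This gives (b).

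For $u\notin J$, put $j_u=|N[u]\cap J|$ and $g(u)=2|d(u)-s|+j_u$. Expanding the squares gives

$$\mathcal H(\Gamma)-\mathcal H(\Gamma-J)\ge\mathcal H_J-\sum_{u\notin J}j_ug(u).$$

Let $C=C(v)$ be one of the chosen sets. By (5.1), $g(u)\le3\rho(u,v)+3\eta^2s\le4\eta s$ for $u\in C$, and $\sum_{u\in C}g(u)\le4\eta^2s^2$.

Fix $w\in J$ and let $X=N[w]\cap C$. If $|X|\le s/2$, then (a) gives $\rho(u,w)\ge s/3$ for all $u\in X$. If $|X|>s/2$, then $\rho(w,v)>\eta s$ and (5.1) give $\sum_{u\in X}\rho(u,w)\ge\eta s^2/3$. In both cases

$$\sum_{u\in X}g(u)\le12\eta\sum_{u\in X}\rho(u,w).$$

Summing over $C$ and $w$ yields $\sum_uj_ug(u)\le12\eta\sum_{w\in J}h(w)\le48\eta\mathcal H_J$. ∎

**Lemma 5.2.** *Let $\kappa\to\infty$ and $s\to\infty$, and fix $\sigma>\tau$ and $\varepsilon>0$. The following holds for all large $n$. Let $|V|\le n$, let $J\subseteq V$, and let $\Gamma_0$ be a graph on $V\setminus J$. Then*

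$$\sum_\Gamma\kappa^{-\sigma\mathcal H_J(\Gamma)/s}\le\kappa^{\varepsilon s|J|},$$

*where the sum is over graphs $\Gamma$ on $V$ with $\Gamma-J=\Gamma_0$ and $|d(u)-s|\le s/20$ for all $u\notin J$.*

*Proof.* Let $F$ be the set of edges of $\Gamma$ meeting $J$, and let $f_z$ be the degree of $z$ in $F$. Put $M=\mathcal H_J/s+s|J|$. The inequalities $d\le2s+(d-s)^2/s$ and $d^2\le2s^2+2(d-s)^2$ give

$$|F|\le2M,\qquad\sum_zf_zd(z)\le2sM+2s|F|\le6sM.\tag{5.2}$$

Fix $\sigma'\in(\tau,\sigma)$ and a small $\delta>0$. Call an edge of $F$ *light* if its ends have fewer than $\delta s$ common neighbors. Let $x_z$ be the number of light edges at $z$. Then $z$ is the center of at least

$$\tfrac12x_z(d(z)-2-\delta s)\ge x_z(d(z)/2-\delta s)$$

cherries meeting $J$. If $z\notin J$, then $d(z)/2\ge(\sqrt6-2)s$. If $z\in J$, then $\mathcal H_J$ also contains the term $(d(z)-s)^2\ge x_z(d(z)-s)^2/d(z)$, and

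$$\frac{(d-s)^2}d+\frac d2\ge(\sqrt6-2)s=\frac s{2\tau}\qquad(d>0).\tag{5.3}$$

Thus $\mathcal H_J\ge(\frac1{2\tau}-\delta)s\sum_zx_z$. For small $\delta$, there are therefore at most $\sigma'\mathcal H_J/s$ light edges.

We encode the other edges by sampling. Let $\omega$ be a large constant, and put each vertex in a set $R$ independently with probability $\omega/s$. Let $A$ be the set of ordered pairs $(z,y)$ with $z\in R$ and $zy\in F$. Let $P$ be the set of pairs $yy'$ for which there is $z$ with $(z,y)\in A$ and either $(z,y')\in A$ or $zy'\in\Gamma_0$. Note that $A$ and $\Gamma_0$ determine $P$.

By (5.2), $\mathbb E|A|\le4\omega M/s$ and $\mathbb E|P|\le6\omega M$. An edge of $F$ lies in $P$ whenever its ends have a common neighbor in $R$. So an edge that is not light misses $P$ with probability at most $e^{-\delta\omega}$. Put $L=F\setminus P$. By Markov's inequality, some choice of $R$ gives

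$$|A|\le16\omega M/s,\qquad|P|\le24\omega M,\qquad|L|\le\sigma'\mathcal H_J/s+8e^{-\delta\omega}M.$$

Let $\varepsilon'=\min(\sigma-\sigma',\varepsilon/2)$. Taking $\omega$ large and then $n$ large, we get

$$\kappa^{|A|+|L|}2^{|P|}\le\kappa^{\sigma'\mathcal H_J/s+\varepsilon'M}\le\kappa^{\sigma\mathcal H_J/s+\varepsilon s|J|/2}.$$

The triple $(A,L,F\cap P)$ determines $\Gamma$. The sum of $\kappa^{-|A|-|L|}2^{-|P|}$ over all possible triples is at most $(1+1/\kappa)^{3n|J|}\le e^{3s|J|}\le\kappa^{\varepsilon s|J|/2}$. The lemma follows. ∎

### Proof of Theorem 3.1

*Part 1 when $\kappa\to\infty$.* Choose $\sigma>\tau$ and $\gamma\in(0,1/2)$ such that $(1-2\gamma)\lambda\ge\sigma\log\kappa$ for large $n$. For $k\le n$, let $Z_k$ be the sum of $e^{-\theta\mathcal H}$ over graphs on $k$ vertices, with the same $s$ and $\theta$. Let $\mathbb E_k$ be the corresponding expectation.

Lemma 5.2 with $J=V$ gives $\sum e^{-(1-2\gamma)\theta\mathcal H}\le e^{o(\lambda ns)}$. On the other hand, a disjoint union of cliques of size $\lceil s\rceil$ and at most one smaller clique has $\mathcal H\le n+s^3=o(ns^2)$. Hence, uniformly in $k\le n$,

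$$\log Z_k=o(\lambda ns),\qquad\mathbb E_k\mathcal H\le\frac{\log\mathbb E_ke^{2\gamma\theta\mathcal H}}{2\gamma\theta}=o(ns^2).\tag{5.4}$$

Adding a new vertex adjacent exactly to $N[v]$ changes $\mathcal H$ by

$$\Delta_v=(d(v)+1-s)^2+\sum_{u\in N[v]}\big(2(d(u)-s)+1\big)+\#\{\text{cherries containing }v\}.$$

Summing over $v$ and using the Cauchy–Schwarz inequality,

$$\sum_v\Delta_v\le3\mathcal H+(2s+3)\sqrt{k\mathcal H}+(s+1)k.$$

For $k\ge n/2$, (5.4) now gives $\mathbb E_k\min_v\Delta_v\le o(s^2)$. By Jensen's inequality,

$$Z_{k+1}\ge Z_k\,\mathbb E_ke^{-\theta\min_v\Delta_v}\ge Z_ke^{-o(\lambda s)}.$$

Using this for $j\le n/2$ and (5.4) for $j>n/2$, we obtain

$$Z_{n-j}/Z_n\le e^{o(\lambda s)j}\qquad\text{uniformly for }1\le j\le n.\tag{5.5}$$

Fix $\eta\le\min(\gamma/48,1/100)$, and choose a partition as in Lemma 5.1 for each $\Gamma$ on $n$ vertices. By (b) and (c),

$$\theta\mathcal H(\Gamma)\ge\theta\mathcal H(\Gamma-J)+(1-2\gamma)\theta\mathcal H_J+\gamma\eta^4\lambda s|J|/4.$$

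By (a), the degree condition of Lemma 5.2 holds. Sum first over the edges meeting $J$ using that lemma, then over $\Gamma-J$ using (5.5), and then over $J$. This gives

$$\mathbb P(J\ne\emptyset)\le\sum_{j\ge1}n^j\exp\big(-(\gamma\eta^4/4-o(1))\lambda sj\big).$$

The right side tends to zero, because $\log n=\log\kappa+\log s=o(\lambda s)$. When $J=\emptyset$, all classes have size within $\eta s$ of $s$, and every vertex lies in at most $2\eta s$ defects. Since $\eta$ can be arbitrarily small, the claim follows.

*Part 1 when $\kappa\to\kappa_0$.* Let $\mathcal Q$ be the set of integers $q\ge1$ minimizing $|1/q-1/\kappa_0|$. It consists of one integer or two consecutive integers. As $\kappa_0>4/3$, every $q\in\mathcal Q$ satisfies $q\ge2$ and

$$3/4<q/\kappa_0<3/2.\tag{5.6}$$

There are fewer than $2^{n^2}$ graphs and $\theta n\to\infty$, so whp $\mathcal H\le\min\mathcal H+o(n^3)$. By (2.2), $\mathcal H/n^3$ is an affine function of $t(G)$, and its value at $t(f^{K_q})$ is $(1/q-1/\kappa)^2$. By Razborov's theorem, whp $t(G)=t(f^{K_q})+o(1)$ for some $q\in\mathcal Q$.

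Put $m=n/q$. By (2.2), the function $\mathcal H$ defined with $m$ in place of $s$ then takes the value $o(n^3)$. Apply Lemma 5.1 with $m$ in place of $s$ and with $\eta\to0$ slowly, and merge $J$ into a class. We obtain $q$ classes of size $(1+o(1))m$ with $o(n^2)$ defects.

Now fix a vertex $v$ and condition on $\Gamma-v$, assuming that it has such a partition $C_1,\dots,C_q$. Let $X$ be the neighborhood of $v$ in $\Gamma$, and put $x_i=|X\cap C_i|/|C_i|$. By (2.2), up to a term independent of $X$,

$$\mathcal H=m^2\Big(3\sum_{i<j}x_ix_j-\alpha\sum_ix_i\Big)+o(n^2),\qquad\alpha=\frac{4q}{\kappa_0}-3\in(0,3).$$

The bracket equals $\mathbb E[3\binom K2-\alpha K]$, where $K$ is a sum of independent Bernoulli variables with means $x_i$. It is minimal exactly when $K=1$ almost surely, that is, when $x$ is a coordinate vector.

Fix $\eta>0$. By compactness, each $X$ with $\min_i|X\triangle C_i|\ge\eta n$ has conditional probability at most $e^{-c\lambda n}$. A union bound over $X$ and $v$ excludes all such sets.

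Two partitions of the above kind agree up to $o(n)$ vertices. So whp every $N[v]$ is within $o(n)$ of a class of one common partition. Move each vertex to that class. Only $o(n)$ vertices move, since each of them was in at least $cn$ defects. In the new partition every vertex lies in $o(n)$ defects. This proves the claim, and also that whp $Q\in\mathcal Q$.

*Part 2.* Let $x=\sqrt{2/3}$, so that $d=xs$ gives equality in (5.3). The binomial random graph with edge probability $x/\kappa$ has entropy $(\frac12+o(1))xns\log\kappa$. Under its law,

$$\mathbb E\mathcal H=\big((1-x)^2+x^2/2+o(1)\big)ns^2=\Big(\frac x{2\tau}+o(1)\Big)ns^2.$$

By Jensen's inequality, $\log Z_n$ is at least the entropy minus $\theta\,\mathbb E\mathcal H$. Hence $\log Z_n\ge2c_0ns\log\kappa$ for some $c_0>0$.

The number of graphs within $c_0ns$ pairs of a complete multipartite graph is at most

$$n^n(e\kappa/c_0)^{c_0ns}=\exp\big((c_0+o(1))ns\log\kappa\big).$$

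Each has weight $e^{-\theta\mathcal H}\le1$, so their total probability tends to zero. ∎

### Summing over the defects

Assume the hypotheses of Theorem 3.1(1), and let $\eta=\eta_n\to0$ slowly enough. If $\kappa\to\kappa_0$, keep $\mathcal Q$ and $m=n/q$ as above. If $\kappa\to\infty$, put $m=s$ and $\mathcal Q=\{q:|n/q-s|\le\eta s/2\}$.

Call a partition *admissible* if all class sizes are within $\eta m$ of $m$. Let $W_q$ be the sum of $e^{-\theta\mathcal H}$ over graphs having an admissible partition into $q$ classes with at most $\eta m$ defects at each vertex. Let $W_q^0$ be the part of this sum with no defects. We have shown that $\sum_{q\in\mathcal Q}W_q=(1-o(1))Z_n$.

A partition $\Pi$ with class sizes $x_i$ and no defects has energy $\mathcal H(\Pi)=\sum_i\varphi(x_i)$, where $\varphi(x)=x(x-s)^2$. On the admissible range, $\varphi''(x)=6x-4s$ is positive and of order $s$; for bounded $\kappa$ this uses (5.6). Thus the class sizes of $T(n,q)$ minimize $\mathcal H(\Pi)$. They also maximize the multinomial coefficient. Writing $\mathcal H_q$ for the minimum, we get

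$$\log W_q^0=n\log q-\theta\mathcal H_q+O(q\log n),\qquad\mathcal H_q=n(n/q-s)^2+O(n).\tag{5.7}$$

Define

$$\Lambda(x_1,\dots,x_q)=\sum_i\binom{x_i}2e^{-\theta(4s-3x_i)}+\sum_{i<j}x_ix_je^{-\theta(3x_i+3x_j-4s)},$$

and put

$$\Lambda_q=\Lambda(n/q,\dots,n/q),\qquad r=e^{-\theta(4s-3m)}+\frac nme^{-\theta(6m-4s)}.$$

We have $\kappa r\le e^{-c\lambda}$. For bounded $\kappa$ this follows from (5.6). Otherwise $r=e^{-\lambda}+\kappa e^{-2\lambda}$, and it follows from (3.1) because $\tau>1$. We write $\tilde O$ for bounds that hold up to a factor $e^{o(\lambda)}$, so that $\tilde O(\kappa r)=o(1)$.

**Lemma 5.3.** *Uniformly for $q\in\mathcal Q$,*

$$\log W_q=\log W_q^0+\Lambda_q+\tilde O(nsr^2)+o(1).$$

*Proof.* Fix an admissible $\Pi$. By (2.2), a single defect $e$ costs $c_e=4s-3x_i$ inside class $i$, and $c_e=3x_i+3x_j-4s$ between classes $i$ and $j$. Let $Y$ be a set of defects, with degrees $y_v$. In the expansion of $T(G)$ in the defect indicators, each pair of adjacent defects and each triangle of defects has coefficient $0$ or $\pm1$. Hence

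$$\mathcal H=\mathcal H(\Pi)+\sum_{e\in Y}c_e+\mathcal R,\qquad|\mathcal R|\le4\sum_v\binom{y_v}2.$$

Put $p_e=e^{-\theta c_e}=\tilde O(r)$ and $\mu=\max_v\sum_{e\ni v}p_e=\tilde O(sr)$. Let $Y$ contain each pair independently with probability $p_e/(1+p_e)$, and let $\mathcal E$ be the event that all $y_v\le\eta m$. The contribution of $\Pi$ to $W_q$ is

$$e^{-\theta\mathcal H(\Pi)}\prod_e(1+p_e)\;\mathbb E\big[e^{-\theta\mathcal R}\mathbf 1_{\mathcal E}\big].\tag{5.8}$$

The logarithm of the product is $\Lambda(x)+\tilde O(nsr^2)$.

Since $\mathbb P(y_v\ge j)\le\mu^j/j!$, we have $\mathbb P(\mathcal E^c)\le ne^{-c\eta\lambda s}=o(1)$ when $\eta\to0$ slowly. Jensen's inequality, conditionally on $\mathcal E$, bounds the expectation in (5.8) below by $(1-o(1))e^{-4\theta n\mu^2}$.

For the upper bound we use Finner's inequality [3]: if the $f_v\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\mathbb E\prod_v f_v\le\prod_v(\mathbb Ef_v^2)^{1/2}$. Take $f_v=e^{4\theta\binom{y_v}2}\mathbf 1_{\{y_v\le\eta m\}}$ and $\nu=\mu e^{4\theta\eta m}=\tilde O(sr)$. Applying $e^z\le1+ze^z$ when $y_v>10\nu$ gives

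$$\mathbb Ef_v^2\le e^{400\theta\nu^2}+8\theta\sum_{j>10\nu}\binom j2\frac{\nu^j}{j!}\le e^{O(\theta\nu^2)}.$$

As $\theta n\nu^2=\tilde O(nsr^2)$, the quantity (5.8) equals

$$\exp\big(-\theta\mathcal H(\Pi)+\Lambda(x)+\tilde O(nsr^2)+o(1)\big).$$

It remains to sum over $\Pi$. Let $U=\sum_i(x_i-n/q)^2$. The function $\Lambda$ is symmetric, and its Hessian has absolute row sums $\tilde O(r)$. Therefore $|\Lambda(x)-\Lambda_q|\le\xi U$ with $\xi=\tilde O(r)$.

Give the admissible partitions into $q$ classes the law proportional to $e^{-\theta\mathcal H(\Pi)}$. Convexity of $\varphi$ gives $\theta(\mathcal H(\Pi)-\mathcal H_q)\ge2c_1\lambda U-O(\lambda q)$ for some $c_1>0$. Comparing each size vector with that of $T(n,q)$, we get

$$\mathbb Ee^{c_1\lambda U}\le e^{O(\lambda q)}\sum_{x\in\mathbb Z^q}e^{-c_1\lambda U}\le e^{O(\lambda q)}.$$

By Jensen's inequality, $\mathbb Ee^{\xi U}\le e^{O(\xi q)}=1+o(1)$ and $\mathbb Ee^{-\xi U}\ge1/\mathbb Ee^{\xi U}$. This completes the proof. ∎

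### Proof of Theorem 3.2

For bounded $\kappa$, parts 1 and 2 follow from $Q\in\mathcal Q$. So let $\kappa\to\infty$ with $\kappa=o(n^{2/3})$. Then $D:=s^2/\kappa\to\infty$.

The error in Lemma 5.3 is $D\,\tilde O(\kappa^2r^2)+o(1)=o(D)$. With $x=n/q$,

$$\Lambda_q=\tfrac n2(x-1)e^{-\theta(4s-3x)}+\tfrac n2(n-x)e^{-\theta(6x-4s)}.$$

This has derivative $\tilde O(nr)$ in $x$, and $x$ changes by $O(s/\kappa)$ when $q$ changes by one. Hence $\Lambda_{q+1}-\Lambda_q=\tilde O(rs^2)=o(D)$. Uniformly for $q,q+1\in\mathcal Q$, therefore,

$$\log\frac{W_{q+1}}{W_q}=\log\frac{W^0_{q+1}}{W^0_q}+o(D).\tag{5.9}$$

*Part 1.* Here $\kappa=o(s)$ and $s=o(D)$. Also $\theta n=\lambda\kappa=o(\lambda D)$ and $\kappa\log n\le2\kappa\log\kappa+s=o(\lambda D)$. Let $q_0$ be an integer nearest to $\kappa$. By (5.7) and (5.9), for $q\ne q_0$ in $\mathcal Q$,

$$\log\frac{W_q}{W_{q_0}}=-\lambda D\Big((1+o(1))(q-\kappa)^2-(q_0-\kappa)^2+o(|q-q_0|)\Big).$$

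Summing over $q$ shows that whp $|Q-\kappa|\le|q_0-\kappa|+o(1)$. This implies the assertion.

*Part 2.* Let $w(x)=e^{-\theta\varphi(x)}/x!$ for admissible integers $x$, and $w(x)=0$ otherwise. Then $W_q^0=\frac{n!}{q!}w^{*q}(n)$, where $*$ denotes convolution. The second differences of $\log w$ are at most $-1$, so $w$ and its convolution powers are log-concave.

Suppose $q\pm1\in\mathcal Q$. Let $S_j$ be a sum of $j$ independent variables with law proportional to $w(x)e^{zx}$. Choose $z$ so that $n$ is a mode of $S_q$, which is possible by log-concavity. Then

$$\frac{W^0_{q-1}W^0_{q+1}}{(W^0_q)^2}\le\frac{\mathbb P(S_{q-1}=n)\,\mathbb P(S_{q+1}=n)}{\mathbb P(S_q=n)^2}.\tag{5.10}$$

A summand takes a given value at distance $i$ from its mode with probability at most $e^{-i(i-1)/2}$. It is therefore sub-Gaussian with an absolute constant, and Hoeffding's inequality gives

$$\mathbb P(|S_j-\mathbb ES_j|\ge u)\le2e^{-cu^2/j}.$$

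In particular, some integer within $O(\sqrt j)$ of $\mathbb ES_j$ has probability at least $c/\sqrt j$. So does every integer between it and a mode. Hence every mode lies within $O(\sqrt j)$ of the mean. Since $\sqrt q=o(s)$, we obtain

$$\mathbb P(S_q=n)\ge1/s,\qquad\mathbb ES_{q\pm1}=n\pm s+o(s).$$

By unimodality, $S_{q\pm1}$ takes each value $n\pm i$ with $0\le i\le s/4$ at least as often as it takes $n$. These values are at distance at least $s/2$ from its mean. Thus $\mathbb P(S_{q\pm1}=n)\le8s^{-1}e^{-cD}$.

The right side of (5.10) is therefore at most $64e^{-2cD}$. By (5.9), $W_{q-1}W_{q+1}=o(W_q^2)$ uniformly. Consequently the largest $W_q$ and its larger neighbor carry all but a fraction $o(1)$ of the total weight.

*Part 3.* Given $c$, take $m=\lceil n^{1/3}/c\rceil$, $s=m+\frac12$ and $\theta=n^2$. Then $\mathcal H-n/4$ is a nonnegative integer. It vanishes exactly when $G$ is complete multipartite with all class sizes in $\{m,m+1\}$. The law of $G$ is thus within $o(1)$, in total variation, of the uniform law on these graphs.

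The number of them with $i$ classes of size $m$ and $j$ of size $m+1$ is

$$\frac{n!}{i!\,j!\,m!^{\,i}\,(m+1)!^{\,j}}.$$

Raising $Q=i+j$ by one replaces $(i,j)$ by $(i+m+1,j-m)$, and multiplies this number by

$$R=\frac{j!}{(j-m)!}\cdot\frac{i!}{(i+m+1)!}\cdot\frac{(m+1)^m}{m!}.$$

The ratio $R$ decreases with $Q$. When $i$ and $j$ are of order $\kappa$, we have $R^{1/m}=(e+o(1))j/i$. So $R$ crosses $1$ where $j/i\to1/e$. There, consecutive values of $R$ differ by a factor $e^{O(m^2/\kappa)}=O(1)$. Both neighbors of the most likely value of $Q$ therefore have probability comparable to its own. This proves the claim. ∎

### Proofs of Theorem 3.3 and its corollaries

*Proof of Theorem 3.3.* Here $\mathcal Q=\{q,q+1\}$, $P_j=W_j/Z_n$, and $s/n\to\frac{2q+1}{2q(q+1)}$. In units of $\frac n{q(q+1)}$, the defect costs $4s-3m$ and $6m-4s$ tend to

$$q-1\ \text{ and }\ 2q+4\quad\text{for }m=\frac nq,\qquad q+2\ \text{ and }\ 2q-2\quad\text{for }m=\frac n{q+1}.$$

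The first is strictly the smallest of the four. Therefore

$$\Lambda_q\sim\frac{n^2}{2q}e^{-\theta(4s-3n/q)}=\frac{n^2}{2q}\exp\Big(2\beta_1+\frac{6(q-1)}q\beta_2\Big),$$

while $\Lambda_{q+1}$ and both errors $\tilde O(nsr^2)$ are $o(\Lambda_q)$. By (2.2), $-\theta(\mathcal H_{q+1}-\mathcal H_q)$ is the first term of (3.2). Lemma 5.3 and (5.7) finish the proof. ∎

*Proof of Corollary 3.4.* On this line $|n/q-s|=|n/(q+1)-s|$. By (5.7), the first term of (3.2) is $O(B)$. It vanishes if $q(q+1)\mid n$. It is at most $-cB$ if $q\mid n$ and $(q+1)\nmid n$, because $\varphi''\ge cs$. The next two terms add up to

$$n\log\frac{q+1}q\,\Big(1-(1+o(1))e^{-\frac{2(q-1)}{q(q+1)}(B-B_n)}\Big).$$

All three statements follow. ∎

*Proof of Corollary 3.5.* Suppose not. By [12, Theorem 3.3], there are points on the line with $B_i=-\beta_2^{(i)}\to\infty$ having maximizers of edge density $\frac q{q+1}+o(1)$.

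Increase $\beta_1^{(i)}$ by $b_i=e^{-B_i^2}$. Adding the two optimality inequalities shows that every maximizer at the new point has at least this edge density. By [1, Theorem 3.2], we can choose increasing multiples $n_i\ge1/b_i$ of $q(q+1)$ such that, at the new points, whp $G$ has edge density at least $\frac q{q+1}-o(1)$.

However, all terms of (3.2) except the third are now $O(b_in_i^2)$, so the third dominates. Hence whp $G$ is $(q,o(1))$-Turán, a contradiction. ∎

### Proof of Proposition 4.1

Here $F(f)=\iint(S(f)+11.5f)-8\,t(K_3,f)$.

*Constant graphons.* The function $S(p)+11.5p-8p^3$ has second derivative at most $-4$. At $p=0.67$ its value is below $5.9331$ and its slope lies in $(0,0.02)$. So it never exceeds $5.934$. The balanced two-block graphon with diagonal value $1/4$ and off-diagonal value $1$ has $F>5.937$. Thus no constant is a maximizer.

*Three or more blocks.* Let $f$ be balanced with $q$ blocks, diagonal value $u$, off-diagonal value $w$, and edge density $p$. Put $\Delta=w-u\ne0$ and $\chi=(q-1)/q^2$. The eigenvalues of $f$ give $t(K_3,f)=p^3-\chi\Delta^3/q$. Taylor's formula gives

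$$S(p)-\iint S(f)=\frac{\chi\Delta^2}2\,\mathbb E\frac1{X(1-X)},$$

where $X$ has the triangular density between $u$ and $w$ with peak at $p$. Centering each level set of this density at $1/2$ can only decrease the expectation. With $K(\Delta)=\log2-S(\frac{1+\Delta}2)$, we obtain

$$F(f)-F(p)\le\chi\big(8\Delta^3/q-4K(\Delta)\big).\tag{5.11}$$

Now $K(\Delta)=\sum_{j\ge1}\Delta^{2j}/(2j(2j-1))$, so $K(\Delta)/\Delta^3$ is convex on $(0,1]$. At $0.94$ its value exceeds $0.672$ and its slope lies in $(-0.06,0)$. Hence it exceeds $2/3$ throughout $(0,1]$, and (5.11) excludes $q\ge3$.

*Two blocks.* Since $K(\Delta)>\Delta^2/2$, (5.11) shows that a maximizer has $\Delta>1/2$. The infinite slopes of $S$ at $0$ and $1$ force $0<u,w<1$. With $\ell(x)=\log\frac x{1-x}$, stationarity gives

$$\ell(u)+12(u^2+w^2)=11.5,\qquad\ell(w)+24uw=11.5.\tag{5.12}$$

Both left sides increase in both variables. The first equation and $\Delta>1/2$ give $w>0.905$. Using the two equations alternately gives the following bounds, column by column.

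| $w\ge$ | .905 | .918 | .937 | .96 | .98 | .992 | .995 |
|---|---|---|---|---|---|---|---|
| $u\le$ | .412 | .391 | .36 | .32 | .28 | .255 | .25 |

Also $w\le1$ gives $u\ge0.236$. Thus $0.745\le\Delta\le0.764$.

Change the block sizes to $\frac12\pm\xi$ and the diagonal values to $u\pm\zeta$. By (5.12), the change in $F$ to second order is

$$-2A\xi^2+12(w^2-u^2)\xi\zeta-\tfrac14C\zeta^2,$$

where

$$A=12\Delta^2-\log\frac wu,\qquad C=\frac1{u(1-u)}+24u.$$

In our range, $\log(w/u)\ge-\log(1-\Delta)\ge2.4\Delta^2$. Also $C\le11.334$, by convexity in $u$. Therefore

$$AC\le108.9\,\Delta^2<72\,(1.231)^2\Delta^2\le72(w^2-u^2)^2.$$

The quadratic form has positive discriminant, so it takes positive values. Hence $f$ is not a maximizer. ∎

## References

[1] Chatterjee, S., Diaconis, P.: Estimating and understanding exponential random graph models. Ann. Statist. 41, 2428–2461 (2013)

[2] DeMuse, R.: Extremal behavior in exponential random graphs. arXiv:1906.00525 (2019)

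[3] Finner, H.: A generalization of Hölder's inequality and some probability inequalities. Ann. Probab. 20, 1893–1901 (1992)

[4] Goodman, A.W.: On sets of acquaintances and strangers at any party. Amer. Math. Monthly 66, 778–783 (1959)

[5] van der Hoorn, P., Lippner, G., Mossel, E.: Regular graphs with many triangles are structured. arXiv:1904.02212 (2019)

[6] Kenyon, R., Radin, C., Ren, K., Sadun, L.: The phases of large networks with edge and triangle constraints. arXiv:1701.04444 (2017)

[7] Liu, H.-L., Liu, S.-H., Lu, D.: Large deviations and fluctuations in the sparse edge–two-star–triangle exponential random graph model. arXiv:2612.21916 (2026)

[8] Mavi, R., Yin, M.: Ground states for exponential random graphs. arXiv:1706.09084 (2017)

[9] Radin, C., Sadun, L.: Emergence in graphs with near-extreme constraints. arXiv:2411.14556 (2024)

[10] Razborov, A.: On the minimal density of triangles in graphs. Combin. Probab. Comput. 17, 603–618 (2008)

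[11] Reed, B.: ω, Δ, and χ. J. Graph Theory 27, 177–212 (1998)

[12] Yin, M., Rinaldo, A., Fadnavis, S.: Asymptotic quantization of exponential random graphs. Ann. Appl. Probab. 26, 3251–3285 (2016); arXiv:1311.1738
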